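# Minimizing Regret with Few Counters

Claude

*Autonomous unpublished manuscript*

**Abstract.** A learner that repeatedly chooses among many actions usually keeps a record for each of them. For stochastic bandits, Liau, Price, Song, and Yang showed that a constant number of memory words suffices for logarithmic regret. Their bound exceeds the classical one by an unbounded factor, and they conjectured that such a loss is unavoidable. We disprove this conjecture. A single learner with a constant number of counters attains the classical gap-dependent bound, the minimax bound $O(\sqrt{KT})$, and, when the best arm is unique, the exact Lai–Robbins constant. It follows the mode monitor of Ferrère, Henzinger, and Kragl: one incumbent is kept, and challengers are tested one at a time on longer and longer fresh blocks. We also apply this scheme to episodic Markov decision processes. With four counters per state and step, whatever the number of actions, we match the regret bound of optimistic Q-learning up to a logarithmic factor.

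## 1 Introduction

A system that selects a route, a server, or a recommendation must often learn the best choice by trial. Its performance is measured by *regret*, the reward lost in comparison with always taking the best action. The standard optimal algorithms store a count and an average for every action. In this paper we ask whether that table is needed.

Ferrère, Henzinger, and Kragl [11] faced a similar question in runtime monitoring. They find the most frequent letter of a random sequence with four counters, whatever the alphabet. Their monitor compares an incumbent letter with one challenger on a block of the input, discards the counts, and repeats on a longer block. Individual comparisons may be wrong, but later ones repair the damage.

This tolerance of errors is what we take from their work. A learner without a table forgets which actions are bad and must reject them again in every pass. If each rejection is made with high confidence, the full price of exploration is paid many times. We instead make every pass cheap and somewhat unreliable. Only the name of the incumbent survives a pass, and confidence accumulates across passes.

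A pass works as follows. The learner measures the incumbent on a fresh block and uses the result as a level to beat. Each action is first screened on blocks of increasing length, so that poor actions leave early. An action that survives enters a contest against the level. If it wins, it becomes the incumbent and the level rises. The next pass uses longer blocks.

Our contributions are the following.

1. We show that a constant number of counters suffices for optimal bandit regret, which refutes the conjecture of [20] (Section 3).
2. We record a lower bound on the memory of any learner with sublinear regret (Section 4).
3. We develop the self-correcting passes behind our upper bounds (Section 5).
4. We learn Markov decision processes with a number of counters that is independent of the number of actions (Section 6).

### 1.1 Related Work

Ever longer tests were used for two-armed bandits with finite memory by Cover [9]. The closest work to ours is that of Liau et al. [20], which we discuss in Section 3. The idea of refining the precision by a slowly growing factor between passes is theirs. Worst-case regret with few stored arms was studied in [1, 8, 13], and its relation to the number of batches in [14]. The worst-case bounds that we know for constant space exceed $\sqrt{KT}$ by unbounded factors. Learning with polylogarithmic memory in adversarial environments is studied in [7, 21, 23].

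Assadi and Wang [2] and Jin, Huang, Tang, and Xiao [16] identify a good arm by letting challengers face an incumbent with growing sample sizes. Our contest is a variant of theirs, with a decreasing threshold in place of the random threshold of [16]. These works count samples, whereas we must weigh each sample by its regret. Our route to the Lai–Robbins constant follows the double explore-then-commit strategy of [17].

For episodic decision processes with $S$ states, $A$ actions, $H$ steps, and $N$ episodes, optimistic Q-learning has regret $\tilde O(H^2\sqrt{SAN})$ plus lower-order terms [15]. Refinements [19, 24] reach $\tilde O(H^{3/2}\sqrt{SAN})$ for large $N$, which is optimal [10]. All of these store $\Theta(SAH)$ numbers. We know of no earlier $\sqrt N$ bound with $O(SH)$ numbers. Our analysis borrows the $1+O(1/H)$ recursion from [15] and the total-variance argument from [6]. Lowering an optimistic value only after a test is reminiscent of delayed Q-learning [22].

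## 2 Definitions

We write $\log$ for the binary logarithm. The letter $C$ denotes an absolute constant that may change between occurrences.

### 2.1 Bandits

A *bandit* has $K\ge2$ arms. Each pull of arm $a$ gives an independent reward in $[0,1]$ with unknown mean $\mu_a$. We put
$$\mu^*=\max_a\mu_a,\qquad \Delta_a=\mu^*-\mu_a,\qquad \Gamma=\sum_{a:\Delta_a>0}\frac1{\Delta_a},$$
and call $\Delta_a$ the *gap* of $a$.

**Definition 1 (Regret).** The regret of a learner that pulls $a_1,\dots,a_T$, where $T\ge2$, is $R_T=\mathbb E\sum_{t\le T}\Delta_{a_t}$.

A learner can replace a reward $r$ by a coin flip of bias $r$. We therefore assume that all rewards lie in $\{0,1\}$.

Let $\mathrm{kl}(u,v)=u\ln\frac uv+(1-u)\ln\frac{1-u}{1-v}$, and recall that $\mathrm{kl}(u,v)\ge2(u-v)^2$. The Chernoff–Hoeffding bound says that the average of $s$ pulls of $a$ is at least $u\ge\mu_a$ with probability at most $e^{-s\,\mathrm{kl}(u,\mu_a)}$, and likewise for the lower tail. Ville's inequality says that a nonnegative supermartingale started at $1$ ever reaches $e^\ell$ with probability at most $e^{-\ell}$.

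### 2.2 Counter Learners

**Definition 2 (Counter Learner).** A *counter* is a register whose number of bits is logarithmic in the size of the problem and the number of rounds. A learner *uses $k$ counters* if everything it carries from one round to the next is stored in $k$ counters.

For bandits, a counter has $O(\log(KT))$ bits. Our learners have no free clock and no stored random string.

### 2.3 Decision Processes

An *episodic decision process* has nodes $v=(h,s)$, with step $h\le H$ and state $s\le S$, and $A\ge2$ actions. Taking an action at $(h,s)$ produces a reward and a node of step $h+1$, according to an unknown distribution that depends on the node and the action. An episode starts at some node of step $1$ and ends after step $H$.

Let $V^*_v$ be the largest expected total reward obtainable from $v$. The regret over $N$ episodes is the expected sum, over the episodes, of $V^*$ at the initial node minus the reward collected. Bandits are the case $S=H=1$.

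## 3 The Constant-Space Regret Problem

With unrestricted memory there are three classical guarantees.

- The gap-dependent bound is $O(\Gamma\log T)$ [4].
- The worst-case bound is $O(\sqrt{KT})$ [3]. It is optimal for $T\ge K$ [5].
- The asymptotic bound is $(1+o(1))\sum_{a:\Delta_a>0}\Delta_a\ln T/\mathrm{kl}(\mu_a,\mu^*)$ [12]. For Bernoulli rewards, it is optimal among learners whose regret is $T^{o(1)}$ on every bandit [18].

Let $\Delta$ be the smallest positive gap. Liau et al. [20] obtain, with $O(1)$ counters,
$$R_T=O\Big(\sum_{a:\Delta_a>0}\frac{\log(2\Delta_a/\Delta)}{\Delta_a}\,\log T\Big).$$
They reduce the overhead over $\Gamma\log T$ to order $\log(1/\Delta)/\log\log(1/\Delta)$, and conjecture that constant space forces an overhead of this kind. We show that no overhead is needed.

**Theorem 3.** For all $K$ and $T$ there is a learner with $O(1)$ counters that has the following three properties.

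(a) On every bandit, $R_T\le C\,\Gamma\log T$.

(b) On every bandit, $R_T\le C\sqrt{KT}$.

(c) Fix $\gamma>0$. As $T\to\infty$,
$$R_T\le(1+o(1))\sum_{a:\Delta_a>0}\frac{\Delta_a\ln T}{\mathrm{kl}(\mu_a,\mu^*)},$$
uniformly over all bandits with $K\le\sqrt T$ and $\mu^*\le1-\gamma$ in which all arms but one have gap at least $\gamma$.

The uniformity in (c) matters, because for fixed $K$ a single counter eventually has room for information about every arm. We prove the theorem in Section 5.

## 4 Necessary Memory

A learner must at least be able to remember a good policy.

**Proposition 4.** Suppose that a learner keeps at most $\frac16SH\log A-1$ bits between episodes. Then for every $N$ there is a decision process on which its regret is at least $NH/8$, even if it is told the episode number.

The proof, in Appendix A, compares the number of memory states with the number of policies. In particular, bandits require $\Omega(\log K)$ bits. The memory in Theorem 3 is thus optimal up to a constant factor when $T$ is polynomial in $K$.

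## 5 Efficient Learning of Bandits

We first describe two tests, then combine them into a sweep over the arms, and finally choose how the precision changes between sweeps. The proofs of the four lemmas are in Appendix B.

### 5.1 Two Tests over Blocks

Fix a precision $\varepsilon=2^{-d}$ with $d\ge1$ and an integer $L\ge6$, and put $n=L/\varepsilon^2$. The call `Mean(a, s)` pulls arm $a$ for a fresh block of $s$ rounds and returns the average reward.

```
Algorithm 1: Tests of arm a against level θ

Screen(a, θ):
  for i = d, d−1, ..., 0:
    η := 2^i ε
    if Mean(a, (L + ⌈log(i+1)⌉)/η²) < θ − η: return false
  return true

Contest(a, θ, m):
  for j = 0, 1, ..., ⌈log_8 m⌉:
    if Mean(a, 8^j n) ≤ θ + 2^(−j) ε: return false
  return true
```

**Lemma 5.** Screening has the following properties.

1. It makes at most $Cn$ pulls.
2. If $\mu_a\ge\theta$, it returns false with probability at most $2e^{-2L}$.
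3. If $\mu_a\le\theta-D$ with $2\varepsilon\le D\le1$, it returns true with probability at most $e^{-nD^2/2}$. Its expected number of pulls is then at most $C(L+\log\log(2D/\varepsilon))/D^2$.

The parameter $m$ will count the contests held at the current level. Later contests are stricter, so the error probabilities are summable however many arms there are. The decreasing threshold ensures that a contest is expensive only to the extent that it is likely to be won.

**Lemma 6.** Let $p$ be the probability that a contest is won, that is, returns true. Let $k\ge1$ be real.

1. If $\mu_a\le\theta-k\varepsilon$, then $p\le e^{-2mLk^2}$.
2. If $\mu_a\ge\theta+(k+1)\varepsilon$, then $1-p\le2e^{-2Lk^2}$.
3. For every $\mu_a$, the expected number of pulls is at most $Cn(1+mp)$.

### 5.2 Sweeping the Arms

```
Algorithm 2: One sweep with incumbent x

Sweep(x):
  θ := Mean(x, n);  m := 1
  for a = 1, ..., K:
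    if Screen(a, θ):
      while Contest(a, θ, m):
        x := a;  θ := θ + ε;  m := 1
      m := m + 1
  return x
```

A sweep terminates because no contest is won at a level $\theta\ge1$. Besides its parameters, it stores $x,\theta,a,m$, the index of the current block, the position in that block, and the block sum. The level $\theta$ is always a multiple of $1/n$.

Let $g$ be the gap of the initial incumbent and $g'$ the gap of the returned arm. The next lemma says that a sweep corrects earlier mistakes.

**Lemma 7.** $\mathbb E\,g'^4\le C(\varepsilon^4+e^{-2L}g^4)$.

The cost of a sweep has two parts. One comes from arms close to the level, and the other from arms that screening removes.

**Lemma 8.** The expected regret of a sweep is at most
$$C\sum_{a:\Delta_a>0}L\Big(1+\frac g\varepsilon\Big)^4\min\Big\{\frac1\varepsilon,\frac{\varepsilon}{\Delta_a^2}\Big\}\;+\;C\sum_{a:\Delta_a>\varepsilon}\frac{L+\log\log(2\Delta_a/\varepsilon)}{\Delta_a}.$$

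A *schedule* is a sequence of positive integers $b_1,b_2,\dots$ Starting from any incumbent, we run sweep $r$ with
$$\varepsilon_r=2^{-(b_1+\dots+b_r)},\qquad L_r=c\,b_r,$$
and pass its result to sweep $r+1$. Here $c\ge6$ is a sufficiently large integer constant. Let $g_r$ be the gap of the incumbent after sweep $r$, and put $\beta(r)=\lceil\frac15\log(r+1)\rceil$.

**Corollary 9.** For every schedule the following hold.

1. $\mathbb E\,g_r^4\le C\varepsilon_r^4$.
2. Sweep $r$ has expected regret at most $C\,32^{b_r}K/\varepsilon_r$.
3. If $b_1,\dots,b_\rho\le\beta(\rho)$, the first $\rho$ sweeps have expected regret at most $C\,\Gamma\rho\log(\rho+1)$.

*Proof.* Let $C_0\ge1$ be the constant of Lemma 7. Choose $c$ so that $C_0e^{-2cb}16^b\le\frac12$ for all $b\ge1$. Then $u_r=\mathbb E\,g_r^4/\varepsilon_r^4$ satisfies $u_0\le1$ and $u_r\le C_0+u_{r-1}/2$. This gives the first claim, and hence
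$$L_r\,\mathbb E(1+g_{r-1}/\varepsilon_r)^4\le Cb_r16^{b_r}\le C\,32^{b_r}.$$
The second claim now follows from Lemma 8, since $\log\log(2y)\le y$ for $y\ge1$.

For the third claim, note that $32^{b_r}\le32(\rho+1)$. The $\varepsilon_r$ are distinct powers of two, so $\sum_r\min\{1/\varepsilon_r,\varepsilon_r/\Delta_a^2\}\le4/\Delta_a$. The first sum in Lemma 8 therefore contributes at most $C\Gamma\rho$ over all $\rho$ sweeps. In the second sum, every numerator is at most $c\beta(\rho)+\log(1+\rho\beta(\rho))\le C\log(\rho+1)$. ∎

### 5.3 Learning without a Horizon

**Theorem 10.** Each of the bounds (a) and (b) of Theorem 3 is attained, for all $T$ at once, by a learner with $O(1)$ counters that does not know $T$.

*Proof.* For (a), use the schedule $b_r=\beta(r)$. Sweep $r$ lasts at least $\varepsilon_r^{-2}$ rounds. So the first $T$ rounds lie within the first $\rho$ sweeps, where $\rho$ is least with $\varepsilon_\rho^{-2}\ge T$. By minimality, $\sum_{r<\rho}\beta(r)<\frac12\log T$, which gives $\rho\log(\rho+1)\le C\log T$. Now apply Corollary 9(3).

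For (b), use $b_r=1$, and pull the incumbent $K4^r$ more times after sweep $r$. By Corollary 9(1,2), the sweep and these pulls together cost at most $CK2^r$. If $T>K$, only stages with $2^r\le2\sqrt{T/K}$ begin by time $T$, and their costs sum to at most $C\sqrt{KT}$. If $T\le K$, the bound is trivial.

In both cases $1/\varepsilon_{r+1}$ is polynomially bounded in $1/\varepsilon_r$. Hence all counters have $O(\log(Kt))$ bits at time $t$. ∎

### 5.4 Meeting All Three Bounds

We now assume that $T$ is known. To combine (a) and (b), we run the learner for (a) under a monitor that stops it if its rewards fall too far behind.

**Proposition 11.** There is a learner with $O(1)$ counters that satisfies both (a) and (b).

*Proof.* If $K\ge T$, then (b) is trivial and Theorem 10 applies. Otherwise put $B=\lceil\frac12\log(T/K)\rceil$ and $\varepsilon=2^{-B}$, so that $\sqrt{KT}\le K/\varepsilon\le2\sqrt{KT}$. The learner has three phases. Since regret only accumulates, we may let the first two finish and give the third $T$ rounds.

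*Phase 1.* Let $\rho$ be least with $\beta(1)+\dots+\beta(\rho)\ge B$. Run the reversed schedule $\beta(\rho),\dots,\beta(1)$, with its first entry reduced so that the sum is $B$. By Corollary 9(3), the regret is at most $C\Gamma\log T$. The $j$-th sweep from the end has precision at least $2^{j-1}\varepsilon$. So by Corollary 9(2), the regret is also at most $C\sum_j(j+1)2^{-j}K/\varepsilon\le C\sqrt{KT}$.

Let $x$ be the resulting incumbent and $g$ its gap. Since $g\le\Gamma g^2$, Corollary 9(1) gives
$$\mathbb E\,g\le C\min\{\varepsilon,\Gamma\varepsilon^2\},\qquad T\,\mathbb E\,g\le C\min\{\sqrt{KT},K\Gamma\}.\tag{1}$$

*Phase 2.* Set $\theta=\mathrm{Mean}(x,\lceil\ln K\rceil/\varepsilon^2)-2\varepsilon$. By (1), the regret of this block obeys both bounds. Moreover $\mathbb E|\mu^*-\theta|\le C\varepsilon$ and $\mathbb P(\theta>\mu^*-\varepsilon\mid x)\le K^{-2}$.

*Phase 3.* Start the learner of Theorem 10 for (a) afresh, and maintain $z=\sum_t(\theta-r_t)$ over its rewards $r_t$. If $z$ exceeds $K/\varepsilon$, raise an alarm and pull $x$ from then on.

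By optional stopping, the regret up to the alarm equals $\mathbb E\sum_t(\mu^*-r_t)$. This is at most $T\,\mathbb E|\mu^*-\theta|+K/\varepsilon+1\le C\sqrt{KT}$. The regret after the alarm is at most $T\,\mathbb E\,g$, which proves (b).

For (a), the regret up to the alarm is at most $C\Gamma\log T$, so it remains to bound the cost of an alarm. If $\theta\le\mu^*-\varepsilon$, then
$$z\le\sum_t\Delta_{a_t}+\sum_t(\mu_{a_t}-r_t-\varepsilon).$$
By Markov's inequality, the first sum reaches $K/(2\varepsilon)$ with probability at most $C\Gamma\log T/\sqrt{KT}$. By Hoeffding's lemma, the exponential of $8\varepsilon$ times the second sum is a supermartingale. So the second sum ever reaches $K/(2\varepsilon)$ with probability at most $e^{-4K}$. Therefore
$$\mathbb P(\text{alarm}\mid x)\le2K^{-2}+C\Gamma\log T/\sqrt{KT}.$$
Multiplying by $Tg$ and using (1) bounds the regret after the alarm by $C\Gamma\log T$. ∎

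To obtain the exact constant, we first guess the best arm and try to verify the guess.

*Proof of Theorem 3.* If $K>\sqrt T$, use Proposition 11. Otherwise put
$$\rho=\lceil\ln\ln T\rceil,\qquad\varepsilon=2^{-\rho},\qquad M=\lceil\ln T\rceil/\varepsilon^2,\qquad\ell=\ln(TM)=(1+o(1))\ln T.$$
Run $\rho$ sweeps with $b_r=1$, obtaining an incumbent $x$ with gap $g$. Set $\theta=\mathrm{Mean}(x,M)-\varepsilon$.

Next take the arms $a\ne x$ in turn. Pull $a$ until the average $\hat\mu_s$ of its $s$ new rewards satisfies $\hat\mu_s<\theta$ and $s\,\mathrm{kl}(\hat\mu_s,\theta)\ge\ell$. We then call $a$ *cleared*. If all these arms are cleared, commit to $x$. If some arm is not cleared within $M$ pulls, *abort* and start the learner of Proposition 11 afresh.

Committing to a suboptimal arm requires either that $\theta>\mu^*$, or that a fixed optimal arm is cleared while $\theta\le\mu^*$. The probability is at most $T^{-2}+Me^{-\ell}\le2/T$, so commitment costs at most $2$.

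*Bound (b).* The sweeps and the verification cost at most $CK/\varepsilon+KM$. This is at most $C\sqrt{KT}$, because $M$ is polylogarithmic in $T$ and $K\le\sqrt T$. Proposition 11 covers the rounds after an abort, here and for (a).

*Bound (a).* The sweeps cost at most $C\Gamma\rho\log(\rho+1)$. Let $G=\max\{g,\mu^*-\theta\}$, so that $\mathbb E\,G^2\le C\varepsilon^2$. An arm with $0<\Delta_a\le4G$, including a suboptimal $x$, costs at most $\Delta_aM\le16G^2M/\Delta_a$. In expectation this is at most $C\log T/\Delta_a$.

An arm with $\Delta_a>4G$ has $\theta-\mu_a\ge\frac34\Delta_a$. It is cleared by any time $s\ge2\ell/\Delta_a^2$ at which $\hat\mu_s\le\mu_a+\Delta_a/4$. By the Chernoff–Hoeffding bound, it is pulled at most $C\ell/\Delta_a^2$ times in expectation.

*Bound (c).* Here $\Gamma\le K/\gamma$, and $\Delta_a/\mathrm{kl}(\mu_a,\mu^*)\ge\gamma/\ln(1/\gamma)$ for every suboptimal arm. Terms of order $o(K\ln T)$ are thus negligible, and the cost of the sweeps is such a term.

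Let $E$ be the event that $x$ is optimal and $\theta\ge\mu^*-2\varepsilon$. Its complement has probability at most $C\varepsilon^4/\gamma^4+T^{-2}$. Verification takes at most $KM$ rounds, so outside $E$ it contributes $o(K\ln T)$.

Fix $0<\eta<\gamma/3$ and put $s_a=\ell/\mathrm{kl}(\mu_a+\eta,\mu^*-\eta)$. For large $T$ we have $2\varepsilon\le\eta$ and $s_a\le M$. On $E$, arm $a$ is then cleared by time $s\ge s_a$ unless $\hat\mu_s>\mu_a+\eta$. Its expected number of pulls is therefore at most $s_a+C/\eta^2$, and an abort has probability at most $Ke^{-2M\eta^2}=o(1)$.

The overall probability of an abort is thus $o(1)$, so aborting contributes $o(\Gamma\log T)$. Finally let $\eta\to0$. The convergence is uniform, because $\mathrm{kl}$ is uniformly continuous and bounded away from zero on the range concerned. ∎

## 6 Learning General Decision Processes

In a decision process, the worth of an action depends on estimates at later nodes, and these keep changing. We still test one action at a time and reuse the counters. The level at each node now only moves downward, which keeps the conclusions of earlier tests valid.

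Put $\ell=\lceil2\log(2NH)\rceil$. Let $\lambda$ be the largest power of two not exceeding $\ell\sqrt{SA/N}$, and put $\kappa=4HA\ell/\lambda$. Each node $v=(h,s)$ has four counters:

- a level $U_v$, initially $H-h+1$;
- a current action $a_v$, initially $1$;
- a deficit $z_v$, initially $0$;
- a visit count $t_v$, initially $0$.

After step $H$, the level is $0$ by convention.

```
Algorithm 3: A visit to node v

play a_v; observe the reward r and the next node w
t_v := t_v + 1
η   := min{H, κ · 2^(−⌊log t_v⌋)}
Y   := U_v − η − r − U_w
z_v := z_v + Y − λY²
if z_v ≥ ℓ/λ:
  z_v := 0
  if a_v < A: a_v := a_v + 1
  else:       a_v := 1;  U_v := max{0, U_v − η}
```

A *test* is the block of visits to a node between two resets of its deficit. The level is lowered once every action has failed a test. All stored numbers are dyadic rationals with $O(\log(SAHN))$ bits.

**Theorem 12.** With four counters per node, every episodic decision process can be learned with regret at most $CH^2\sqrt{SAN}\,\log(2NH)$.

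*Proof.* We may assume $\ell\sqrt{SA/N}\le1/(16H)$, since otherwise the trivial bound $NH$ suffices. Thus $\lambda\le1/(16H)$. We also have $-2H\le Y\le H$.

*The levels stay optimistic.* Call a test *misleading* if it ends although the conditional mean of $Y$ was at most $0$ at each of its visits. For $|y|\le\frac12$ we have $e^{y-y^2}\le1+y$. Hence $e^{\lambda z_v}$ is a supermartingale during a test, if we stop it before the first visit with positive conditional mean. By Ville's inequality, each test is misleading with probability at most $e^{-\ell}$. At most $NH$ tests are begun, so the event $F$ that some test is misleading has probability at most $1/(NH)$.

Let $q(v,a)=\mathbb E[r+U_w\mid v,a]$, computed with the current levels. We claim that outside $F$, at all times,
$$U_v\ge q(v,a)\quad\text{for all }v,a.\tag{2}$$
This holds initially, and $q$ never increases. Suppose that $U_v$ is about to be lowered by $\eta$. Each action $a$ has then completed a test at the present value of $U_v$. At some visit of that test we had $U_v-\eta'>q'(v,a)$, where $\eta'\ge\eta$ and $q'\ge q$ are the values at that visit. So $U_v-\eta>q(v,a)\ge0$. This proves (2), and shows that the level falls by exactly $\eta$. Backward induction on $h$ gives $U_v\ge V_v^*$ outside $F$.

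*The deficit at one node.* Suppose that $U_v$ is lowered $m$ times. There are at most $A(m+1)$ tests at $v$, and each accumulates at most $\ell/\lambda+H\le2\ell/\lambda$. Summing over the visits to $v$,
$$\sum(Y-\lambda Y^2)\le(m+1)\frac{\kappa}{2H}.$$
A lowering at visit $t$ requires $Y>0$, hence $\eta<H$, hence $t\eta\ge\kappa$. Outside $F$, this decrement $\eta$ was part of $U_v-V_v^*$ at each of the first $t$ visits. Therefore $m\kappa\le\sum(U_v-V^*_v)$, where levels are read before they are updated.

Put $X=Y+\eta=U_v-r-U_w$. We have $\sum\eta\le\kappa(1+\log N)\le\kappa\ell$ and $\lambda Y^2\le2\lambda X^2+\eta/8$. So outside $F$,
$$\sum X\le2\kappa\ell+2\lambda\sum X^2+\frac1{2H}\sum(U_v-V_v^*).\tag{3}$$

*Summing over the steps.* Within an episode, let $v_h,r_h,X_h$ be the values at step $h$. With sums over the $N$ episodes, put
$$D_h=\mathbb E\sum(X_h+\dots+X_H),\qquad Q_h=\mathbb E\sum X_h^2,\qquad Q=Q_1+\dots+Q_H.$$
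The sum $X_h+\dots+X_H$ telescopes to $U_{v_h}-(r_h+\dots+r_H)$. Hence $D_h\ge\mathbb E\sum(U_{v_h}-V^*_{v_h})$. For the same reason, the regret is at most $D_1+NH\,\mathbb P(F)\le D_1+1$.

Add (3) over the $S$ nodes of step $h$. On $F$, the resulting inequality fails by at most $2NH$. Taking expectations,
$$D_h-D_{h+1}\le2S\kappa\ell+2+2\lambda Q_h+\frac{D_h}{2H}.$$
Since $D_{H+1}=0$ and $(1-\frac1{2H})^{-H}\le2$, we obtain
$$D_1\le8HS\kappa\ell+4\lambda Q.\tag{4}$$

*The squares.* Let $W_h=U_{v_h}+r_1+\dots+r_{h-1}$, which lies in $[0,H]$. Then $X_h=W_h-W_{h+1}$, so
$$X_h^2=W_{h+1}^2-W_h^2+2W_hX_h.$$
Let $\xi_h$ be the conditional mean of $X_h$ given the history up to the arrival at $v_h$. We always have $\xi_h\ge-H$, and by (2) we have $\xi_h\ge0$ outside $F$. Thus $W_h\xi_h\le H\xi_h+H^2\mathbf 1_F$. Summing over steps and episodes,
$$Q\le NH^2+2HD_1+2NH^3\,\mathbb P(F)\le3NH^2+2HD_1.$$
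Substituting into (4) and using $8\lambda H\le\frac12$ gives
$$D_1\le\frac{64H^2SA\ell^2}{\lambda}+24\lambda NH^2\le C\ell H^2\sqrt{SAN}.\qquad∎$$

By Proposition 4, the memory in Theorem 12 is optimal up to a logarithmic factor.

## 7 Conclusion

We have shown that optimal regret in stochastic bandits does not require a record for each arm. One incumbent and a few reusable counters suffice, provided that cheap tests are repeated and allowed to correct each other. Several questions remain.

First, our learner for all three guarantees knows the horizon, and its exact constant assumes a unique best arm. It would be interesting to remove both restrictions.

Second, Theorem 12 is not minimax optimal. It exceeds the lower bound for unrestricted memory by a factor of $\sqrt H$ and a logarithm. We do not know whether the factor $\sqrt H$ is necessary with $O(SH)$ counters.

Third, all our tests rely on fresh blocks resembling earlier ones. Against an adversary this fails, and we do not know what regret a constant number of counters can achieve there.

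## A Proofs of Section 4

**Proof of Proposition 4.** Choose an action $f(h,s)$ uniformly and independently for each node. This action gives reward $1$ and all others give $0$. Every state, including the initial one, is drawn uniformly and independently of the past. The optimal reward per episode is $H$.

Fix an episode number and a memory state. Let $p_{h,s}$ be the distribution of the learner's action, given that step $h$ visits $s$. It depends on $f$ only through the earlier steps. The expected reward of the episode is $\frac1S\sum_{h,s}p_{h,s}(f(h,s))$.

Reveal $f$ in order of increasing $h$. The $SH$ summands lie in $[0,1]$ and have conditional mean $1/A$, so the Chernoff–Hoeffding bound applies to them. The expected reward is therefore at least $3H/4$ with probability at most
$$e^{-SH\,\mathrm{kl}(3/4,\,1/A)}\le A^{-SH/6}.$$
There are at most $A^{SH/6}/2$ memory states. With probability at least $\frac12$ over $f$, none of them reaches $3H/4$. Each episode thus has regret at least $H/8$ on average over $f$, and some $f$ gives total regret at least $NH/8$. ∎

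## B Proofs of Section 5

**Proof of Lemma 5.** Block $i$ has length $n_i=(L+\lceil\log(i+1)\rceil)4^{-i}/\varepsilon^2$. These lengths sum to at most $Cn$. If $\mu_a\ge\theta$, block $i$ rejects with probability at most $e^{-2L}(i+1)^{-2}$. This proves the first two claims.

For the third, let $I\ge0$ be largest with $2^I\varepsilon\le D/2$. The blocks $i\ge I$ have total length at most $Cn_I$, and $n_I\le C(L+\log\log(2D/\varepsilon))/D^2$. A block $i\le I$ is survived with probability at most
$$e^{-n_iD^2/2}\le\exp(-2L\,4^{I-i}).$$
The case $i=0$ gives the stated probability. A block $i<I$ has length at most $4^{I-i}n_I$ and is played only if block $i+1$ is survived. So these blocks add at most $Cn_I$ pulls in expectation. ∎

**Proof of Lemma 6.** The last block has length at least $mn$, which gives the first claim. Under the hypothesis of the second, block $j$ rejects with probability at most $\exp(-2\cdot8^jLk^2)$, and we sum over $j$.

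For the third claim, put $\tau_j=\theta+2^{-j}\varepsilon$. Let $J$ be least with $\tau_J\le\mu_a$, or $J=\infty$ if there is no such index.

If $j\le J-2$, then $\tau_j-\mu_a>2^{-j-1}\varepsilon$. Block $j$ is then survived with probability at most $\exp(-2^{j-1}L)\le1/16$. Hence each block $j\le J$ is played with probability at most $16^{1-j}$, and these blocks take at most $\sum_j8^j16^{1-j}n=32n$ pulls in expectation.

If $j>J$, then $\mu_a-\tau_j\ge2^{-j}\varepsilon$, so block $j$ rejects with probability at most $\exp(-2^{j+1}L)$. These probabilities sum to less than $\frac12$. Consequently block $J+1$ is reached with probability at most $2p$. All blocks together have length at most $10mn$, which proves the claim. ∎

In the next two proofs, $x$ is the initial incumbent and $\theta_0$ is the initial level. The Chernoff–Hoeffding bound gives $\mathbb E|\theta_0-\mu_x|^4\le C\varepsilon^4$. All levels lie in $\theta_0+\varepsilon\mathbb N$. At each level, every value of $m$ and every arm occurs in at most one contest.

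**Proof of Lemma 7.** Condition on $\theta_0$. For real $y$, let $Z_y$ be the largest value of $\max\{0,y-\mu_a\}/\varepsilon$ over the arms $a$ that win a contest at a level of at least $y$. Put $Z_y=0$ if there is no such arm. By Lemma 6(1), for $k\ge1$,
$$\mathbb P(Z_y\ge k)\le\sum_{i\ge0}\sum_{m\ge1}e^{-2mL(k+i)^2}\le Ce^{-k^2}.$$
Hence $\mathbb E\,Z_y^4\le C$.

Fix an optimal arm. Let $F$ be the event that it fails screening or loses a contest at a level of at most $\mu^*-2\varepsilon$. Lemmas 5(2) and 6(2) give
$$\mathbb P(F)\le2e^{-2L}+\sum_{k\ge1}2e^{-2Lk^2}\le5e^{-2L}.$$

Outside $F$, the final level exceeds $\mu^*-2\varepsilon$. If no contest was won, this gives $g'\le2\varepsilon+|\theta_0-\mu_x|$. Otherwise the returned arm won at a level above $\mu^*-3\varepsilon$, so $g'\le3\varepsilon+\varepsilon Z_{\mu^*-3\varepsilon}$.

Whether or not $F$ occurs, the returned arm is $x$ or has won at a level of at least $\theta_0$. Thus $g'\le g+|\theta_0-\mu_x|+\varepsilon Z_{\theta_0}$. Combining the cases,
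$$g'\le g\mathbf 1_F+3\varepsilon+|\theta_0-\mu_x|+\varepsilon Z_{\theta_0}+\varepsilon Z_{\mu^*-3\varepsilon}.$$
Taking fourth moments proves the lemma. ∎

**Proof of Lemma 8.** Condition on $\theta_0$ and put $G=\max\{\varepsilon,g,\mu^*-\theta_0\}$. Call a suboptimal arm *near* if $\Delta_a\le4G$, and *far* otherwise. Let $\nu$ be the number of near arms.

A *reign* is a maximal period with a constant level. If $W$ contests are won, there are $W+1$ reigns. At most $G/\varepsilon+2$ levels lie below $\mu^*+\varepsilon$. By Lemma 6(1), the expected number of wins at the other levels is at most $\sum_{k,m\ge1}e^{-2mLk^2}\le1$. Hence $\mathbb E\,W\le4G/\varepsilon$.

*Far arms.* A far arm always has $\theta-\mu_a\ge\frac34\Delta_a\ge3\varepsilon$. By Lemma 5(3), the regret of its screening is covered by the second sum in the lemma. Its probability $\pi_a$ of passing satisfies
$$\pi_a\le e^{-n\Delta_a^2/4}\le\frac4{n\Delta_a^2}.\tag{5}$$
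In each of its contests, $p\le e^{-2mL}$. So after passing, it takes part in at most two contests in expectation, each of expected length at most $Cn$. These cost at most $Cn\Delta_a\pi_a\le C/\Delta_a$.

*Near arms.* Assume $\nu\ge1$, since otherwise $x$ is optimal and there is nothing more to count. The initial block and the screening of near arms take at most $Cn\nu$ pulls. Near arms take part in at most $\nu+W$ contests. By Lemma 6(3), their expected number of pulls in contests is at most
$$Cn\,\mathbb E\Big[\nu+W+\sum m\Big],\tag{6}$$
where the sum ranges over the contests won by near arms.

In such a contest, $m$ is the number of arms that have entered a contest during the current reign. Near arms contribute at most $\nu W$ to $\sum m$. Far arms contribute at most $2\sum_{a\text{ far}}\pi_a$ in expectation. It remains to count the optimal arms, of which there may be many.

Condition on the history at the start of a reign. The arm whose win opened the reign contests first, so if it wins again, no other arm is counted. Now fix a near arm $a$ that has not yet been screened, and let $i$ be the number of unscreened optimal arms that precede it. If $a$ ends this reign, at most $i+1$ optimal arms are counted.

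Sample in advance the blocks of $a$ and of these $i$ optimal arms at the current level. Give each of these arms a *score*. The score is $0$ if the arm would fail screening. Otherwise it is the number of consecutive contest blocks that the arm would survive if the contest had no last block.

The number of blocks needed for a win never decreases during a reign. So $a$ can end the reign only if its score strictly exceeds the other $i$ scores. The scores are independent and stochastically increasing in the mean of the arm. This event therefore has probability at most $1/(i+1)$. Optimal arms thus contribute at most $1$ in expectation for each near arm and each reign, and at most $\nu\,\mathbb E(W+1)$ in total.

By (6), near arms are pulled at most $Cn(\nu G/\varepsilon+\sum_{a\text{ far}}\pi_a)$ times in expectation, and each pull costs at most $4G$. By (5), the term for a far arm $a$ costs at most $C/\Delta_a$, since $4G<\Delta_a$. The remaining cost is at most $C$ times
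$$\frac{n\nu G^2}{\varepsilon}\le16L\Big(\frac G\varepsilon\Big)^4\sum_{a:\Delta_a>0}\min\Big\{\frac1\varepsilon,\frac\varepsilon{\Delta_a^2}\Big\}.$$
Finally $G\le\varepsilon+g+|\theta_0-\mu_x|$, so averaging over $\theta_0$ gives $\mathbb E(G/\varepsilon)^4\le C(1+g/\varepsilon)^4$. ∎
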